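\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Surj}{\mathbf{Surj}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\TQ}{TQ}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

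\begin{document}

\title{Closures of open operads and uniqueness of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital $\infty$-operad has unique units if every non-unital algebra with a
unit up to homotopy extends to a unital algebra, uniquely up to contractible
choice. The little cubes operads are known to have this property. We determine
which simply connected reduced operads have it, by a criterion on the bar
construction. We show that the criterion is met whenever the homology grows
polynomially with the arity. We also prove that $E_1\otimes Q$ has unique units
for every unital operad $Q$, which covers the Swiss cheese operads. The proofs
rest on the two adjoints of the functor from closed to open operads.
\end{abstract}

\maketitle

\section*{Introduction}

A semigroup has at most one unit, so being a monoid is a property of a
semigroup. In homotopy theory a unit $u$ comes with homotopies
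$\mu(u,x)\simeq x$, and with higher homotopies between these. For an $H$-space
they are additional data. For an $A_\infty$-algebra they exist, and are unique
up to contractible choice, as soon as there is a unit in the homotopy category.
This paper asks which operads behave in the second way.

Let $P$ be a unital $\infty$-operad and let $P^\circ$ be its open part, obtained
by discarding the constants. We say that $P$ \emph{has unique units} if every
$P^\circ$-algebra which is unital up to homotopy has a contractible space of
extensions to a $P$-algebra (Definition \ref{def}). Lurie proved that the little
cubes operads $E_d$, $d\geq1$, have unique units
\cite[\S\S5.4.3--5.4.4]{HA}. Related results for associative algebras and for
categories are due to Muro \cite{Muro} and Harpaz \cite{Harpaz}. Horel, Krannich
and Kupers \cite{HKK} singled out essentially the same property under the name
``quasi-unitalising''. They used it to show that spaces of maps between little
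cubes operads do not change when the constants are discarded, and they treated
the variants with tangential structure. As far as we know, the examples in the
literature are all little cubes operads or are assembled from them, and no
criterion has been available.

We settle the question for simply connected reduced operads. Write $\TQ_P$ for
the derived indecomposables, or bar construction, of a $P^\circ$-algebra in chain
complexes. Any non-unital commutative algebra is such an algebra.

\begin{theoremA}
A simply connected reduced operad $P$ has unique units if and only if the
projection induces an equivalence $\TQ_P(V\times\Z)\to\TQ_P(V)$ for every chain
complex $V$. Here $V$ has the zero multiplication and $\Z$ the usual one.
\end{theoremA}

This can fail for arbitrarily highly connected operads (Example \ref{exno}). On
the other hand, two large classes of operads do have unique units.

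\begin{theoremB}
Let $P$ be either $E_1$, or a simply connected reduced operad such that, for each
$q$, the number of generators of $H_q(P(n);\Z)$ is bounded by a polynomial in
$n$. Then $P$ has unique units, and so does $P\otimes Q$ for every unital
coloured operad $Q$.
\end{theoremB}

See Theorems \ref{thmA} and \ref{thmB} for the precise statements. Lurie's
theorem for $E_1$ is an input to the first case of Theorem B. New examples
include the Swiss cheese operads and cartesian products of little cubes operads
of dimension at least three. Outside the simply connected case we do not obtain
a classification as explicit as Theorem A. For connected operads there is the
exact but less computable criterion of Proposition \ref{criterion}. For the
others we have only Theorem B and the obstruction of Lemma \ref{Knec}.

The method comes from Moerdijk's work on closed dendroidal sets \cite{M}, where
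unital operads are studied by means of the functor $P\mapsto P^\circ$ and its
adjoints on \emph{both} sides. The left adjoint, the closure, freely adjoins an
idempotent. Its spaces of operations are operadic analogues of Ran spaces, and
the problem becomes whether inverting the idempotent gives back $P$. The right
adjoint turns non-unital algebras into unital algebras in a new target. This
gives access to tensor products, even though the open part of a tensor product
is not the tensor product of the open parts.

Some other ideas should be credited. Viewing a unit as a cancellable idempotent
goes back to Saavedra; see \cite{Kock}. The proof of Lemma \ref{key} is a variant
of the diagonal argument for the contractibility of the Ran space
\cite[\S3.4.1]{BD}. The condition in Theorem A is analogous, on the Koszul dual
side, to being a homotopy fixed point of operadic twisting \cite{DW}.

Section \ref{s1} recalls the adjoint functors and defines the property. In
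Section \ref{s2} we compare units with idempotents, and in Section \ref{s3} we
compute the closure of the open part. Sections \ref{s4} and \ref{s5} prove
Theorem B, and Section \ref{s6} proves Theorem A. The last section gives
consequences and counterexamples. We assume familiarity with the language of
\cite{HA}.

\section{Closed and open operads}\label{s1}

``Operad'' will mean coloured symmetric $\infty$-operad, and all limits and
colimits are homotopical. The Boardman--Vogt tensor product
\cite[\S2.2.5]{HA} preserves colimits in each variable, and
$\Map(P\otimes Q,O)\simeq\Map(Q,\Alg_P(O))$ for an operad of algebras
$\Alg_P(O)$. We write $hO$ for the operad of path components of $O$, and
$\Env(O)$ for its symmetric monoidal envelope. A \emph{tensor category} is a
presentably symmetric monoidal $\infty$-category $\V$, with unit $\one$, viewed
as a large operad.

An operad is \emph{unital} (or closed) if its spaces of constants are
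contractible, and \emph{open} if they are empty. A unital operad $P$ is
\emph{reduced} if it has one colour and $P(1)$ is contractible. It is then called
\emph{connected}, or \emph{simply connected}, if all the spaces $P(n)$ are; in
particular these are non-empty.

The inclusion of unital operads into all operads has the left adjoint
$-\otimes E_0$ and the right adjoint $O\mapsto O_*=\Alg_{E_0}(O)$
\cite[\S2.3.1]{HA}. For a tensor category, $\V_*$ consists of the objects under
$\one$. Unital operads are generated under colimits by $E_0$ and the closed
corollas $\overline C_n=C_n\otimes E_0$, $n\geq1$ (cf.\ \cite[Theorem 6.6]{M}).
A map from $\overline C_n$ to a unital operad is just an $n$-ary operation. The
\emph{restrictions} of an operation are obtained by substituting constants in
some of its inputs.

\begin{theorem}[Moerdijk]\label{adjoints}
The functor $g^*\colon P\mapsto P^\circ$ from unital to open operads has the left
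adjoint $g_!=-\otimes E_0$, and it has a right adjoint $g_*$. The operad $g_*O$
has the same colours as $O$, and
\[
g_*O(c_1,\dots,c_n;c)=\prod_{\emptyset\neq I\subseteq\{1,\dots,n\}}O(c_I;c).
\]
Unary operations act factorwise, and the unit $P\to g_*P^\circ$ sends an
operation to the family of its restrictions.
\end{theorem}

The adjunctions are constructed for simplicial operads in \cite[\S1]{M}. They
pass to $\infty$-operads because $g^*$ is both left and right Quillen
\cite[\S3]{M}, and closed simplicial operads present unital $\infty$-operads
\cite[\S\S12--13]{M}.

For any operad $O$ put $O^\sharp=g_*(O^\circ)$. If $P$ is unital, then
\begin{equation}\label{rep}
\Map(P,O)\simeq\Map(P,O_*),\qquad \Map(P^\circ,O)\simeq\Map(P,O^\sharp).
\end{equation}
Restriction from $P$ to $P^\circ$ is induced by the map
$\gamma\colon O_*\to O^\sharp$ which forgets base points and sends an operation
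to the family of its restrictions. Since $P\otimes\mathcal K\simeq
P\times\mathcal K^\sqcup$ for an $\infty$-category $\mathcal K$
\cite[Theorem 2.4.3.18]{HA}, we have
$(P\otimes\mathcal K)^\circ\simeq P^\circ\otimes\mathcal K$. So the
$\infty$-category underlying $\Alg_P(O^\sharp)$ is that of $P^\circ$-algebras
in $O$.

\begin{definition}\label{def}
Let $P$ be unital. A map $P^\circ\to O$ is \emph{quasi-unital} if the composite
$P^\circ\to hO$ extends to $P$. The operad $P$ \emph{has unique units} if, for
every $O$, the map $\Map(P,O)\to\Map(P^\circ,O)$ is an equivalence onto the
union of the components of quasi-unital maps.
\end{definition}

\begin{theorem}[Lurie {\cite[\S5.4.3 and Theorem 5.4.4.5]{HA}}]\label{lurie}
For a symmetric monoidal $\infty$-category $\V$, the forgetful functor from
$E_1$-algebras to $E_1^\circ$-algebras is an equivalence onto the subcategory of
algebras which have a unit in $h\V$ and maps which preserve it.
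\end{theorem}

\begin{lemma}\label{formal}
\begin{enumerate}
\item[(a)] In Definition \ref{def} it suffices to let $O$ range over tensor
categories.
\item[(b)] The class of operads with unique units is closed under colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any $O$ is a full suboperad of the tensor category $\V$ of presheaves on
$\Env(O)$. A space of maps into $O$ is the union of those components of the space
of maps into $\V$ on which the colours land in $O$. The same holds for
$hO\subseteq h\V$.

(b) Let $P=\colim P_i$. By \eqref{rep}, the map
$\Map(P,O)\to\Map(P^\circ,O)$ is the limit of the corresponding maps for the
$P_i$. A limit of monomorphisms is a monomorphism, and a point is in its image if
all its projections are. A quasi-unital map on $P^\circ$ is quasi-unital on each
$P_i^\circ$, and hence lies in the image.
\end{proof}

Let $K(O)$ be the connective spectrum obtained by group completing the
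classifying space of $\Env(O)$; cf.\ \cite{Nik}. For a connective spectrum $G$,
view $\Omega^\infty G$ as a symmetric monoidal $\infty$-groupoid. Then
$\Map(O,\Omega^\infty G)\simeq\Map(K(O),G)$, and $K$ preserves colimits. If $O$ is
unital, then $\Env(O)$ has an initial object and $K(O)=0$.

\begin{lemma}\label{Knec}
If $P$ has unique units, then $K(P^\circ)=0$.
\end{lemma}

\begin{proof}
Let $G$ be connective. The space $\Map(P,\Omega^\infty\Sigma G)$ is contractible,
and by hypothesis it is the component of zero in $\Map(K(P^\circ),\Sigma G)$.
Taking loops shows that $\Map(K(P^\circ),G)$ is contractible.
\end{proof}

\begin{lemma}\label{plus}
Let $P$ be unital and $\V$ a tensor category. The map
$\gamma\colon\Alg_P(\V)\to\Alg_P(\V^\sharp)$ has a left adjoint $A\mapsto A_+$,
natural in $P$ and given on each colour by $\one\sqcup A$. Operations
$(A_1,\dots,A_n)\to\gamma B$ in $\Alg_P(\V^\sharp)$ correspond to maps of
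$P$-algebras $(A_1)_+\otimes\dots\otimes(A_n)_+\to B$.
\end{lemma}

\begin{proof}
For $x\in\V$ put $x_+=\one\sqcup x\in\V_*$. The tensor product of the $(x_i)_+$ is
the sum of the objects $\bigotimes_{i\in I}x_i$ over all subsets $I$. So for
$y\in\V_*$,
\[
\V_*\big((x_1)_+,\dots,(x_n)_+;y\big)\simeq\prod_{I\neq\emptyset}
\Map\Big(\bigotimes_{i\in I}x_i,y\Big)=\V^\sharp(x_1,\dots,x_n;\gamma y).
\]
By Theorem \ref{adjoints}, this equivalence is given by applying $\gamma$ and
composing with the inclusions $x_i\to(x_i)_+$. Hence these inclusions are the
unit of an adjunction between $\V^\sharp$ and $\V_*$ relative to finite pointed
sets \cite[\S7.3.2]{HA}, whose left adjoint is again a map of operads. Such an
adjunction is preserved by $\Alg_P(-)$.
\end{proof}

\section{Units and idempotents}\label{s2}

In this section and the next, $P$ is a connected reduced operad. Thus $hP=\Com$,
and a $P^\circ$-algebra in $\V$ is quasi-unital exactly when its commutative
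multiplication in $h\V$ has a unit.

An \emph{idempotent} of a $P^\circ$-algebra $A$ is a map of $P^\circ$-algebras
$\varepsilon\colon\one\to A$. By adjunction, the idempotents of $A$ are those of
the $P^\circ$-algebra $\Map(\one,A)$ in spaces. The Yoneda embedding shows that
this holds in any symmetric monoidal $\infty$-category. Consider the closure of
the open part,
\[
\overline P=g_!P^\circ=P^\circ\otimes E_0 .
\]
A $\overline P$-algebra is a $P^\circ$-algebra with an idempotent. The counit
$\beta\colon\overline P\to P$ regards the unit of a $P$-algebra as an idempotent.
Fix $\mu\in P(2)$, and let $e\in\overline P(1)$ be the operation
$\mu(-,\varepsilon)$. Let $\widehat P$ be the pushout of
$e\colon\overline C_1\to\overline P$ along $\overline C_1\to E_0$. It is unital,
and its algebras form the full subcategory of those $\overline P$-algebras on
which $e$ is invertible. Since $P(1)$ is contractible, $\beta$ factors through a
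map $\widehat P\to P$.

\begin{proposition}\label{criterion}
\begin{enumerate}
\item[(a)] Suppose $K(P^\circ)=0$. For each tensor category $\V$, the forgetful
functor from $\widehat P$-algebras to $P^\circ$-algebras is an equivalence onto
the subcategory of quasi-unital algebras and maps preserving the unit in $h\V$.
\item[(b)] $P$ has unique units if and only if $K(P^\circ)=0$ and
$\widehat P\to P$ is an equivalence.
\end{enumerate}
\end{proposition}

We need two lemmas.

\begin{lemma}\label{EM}
Let $E$ be a $P^\circ$-algebra in spaces whose underlying space is $K(\pi,k)$,
with $\pi$ abelian and $k\geq1$. Suppose that every operation induces the sum
$\pi^n\to\pi$. Then the space of idempotents of $E$ is the space of paths from
zero to some point of $\Map(K(P^\circ),\Sigma^{k+1}H\pi)$.
\end{lemma}

\begin{proof}
Let $\mathcal T=\Omega^\infty\Sigma^{k+1}H\pi$. The lax symmetric monoidal functor
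$\Map_{\mathcal T}(0,-)$ sends the unit object $0$ to $K(\pi,k)$. It sends an
$n$-ary operation $t\in\Omega\mathcal T=K(\pi,k)$ on $0$ to the map
$(x_i)\mapsto t+\sum x_i$. The space of pointed maps
$K(\pi,k)^n\to K(\pi,k)$ is discrete, so evaluation at the base point is an
equivalence from each component of $\Map(K(\pi,k)^n,K(\pi,k))$ to $K(\pi,k)$.
The functor therefore identifies the endomorphism operad of $0\in\mathcal T$ with
the suboperad of the endomorphism operad of $K(\pi,k)$ formed by the components
of the sums.

It follows that $E\simeq\Map_{\mathcal T}(0,T)$ for a $P^\circ$-algebra $T$ in
$\mathcal T$. The idempotents of $E$ are then the algebra maps $0\to T$, that is,
the paths from $0$ to $T$ in $\Map(P^\circ,\mathcal T)$.
\end{proof}

\begin{lemma}\label{idem}
Suppose $K(P^\circ)=0$. Let $A$ be a quasi-unital $P^\circ$-algebra, with unit
$u\in\pi_0\Map(\one,A)$. Then the space of idempotents of $A$ in the homotopy
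class $u$ is contractible.
\end{lemma}

\begin{proof}
The component $B$ of $u$ in $\Map(\one,A)$ is a $P^\circ$-algebra, and the space
in question is the space of idempotents of $B$. Each operation $B^n\to B$ is
homotopic to the identity on every axis. So $B$ is a simple space, and the
operations induce the sum on its homotopy groups.

The Postnikov sections $\tau_{\leq k}B$ are $P^\circ$-algebras with limit $B$, and
$\tau_{\leq0}B$ is a point. The idempotents of $\tau_{\leq k}B$ over a given
idempotent of $\tau_{\leq k-1}B$ are the idempotents of the fibre. This fibre is
an algebra as in Lemma \ref{EM}, so they form a contractible space. The lemma
follows by induction on $k$ and passage to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
(a) Let $(A,\varepsilon)$ be a $\overline P$-algebra. In $h\V$ we have $e^2=e$. So
$e$ is invertible if and only if $\varepsilon$ is a unit in $h\V$. By Lemma
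\ref{idem}, such an $\varepsilon$ exists for each quasi-unital $A$. For two
$\widehat P$-algebras, the space of maps $A\to B$ is the fibre of
\[
\Map_{P^\circ}(A,B)\longrightarrow\Map_{P^\circ}(\one,B),\qquad
f\mapsto f\varepsilon_A,
\]
over $\varepsilon_B$. By the same lemma, this is the union of the components of
maps which preserve the unit. Equivalences preserve the unit, so (a) follows.

(b) By Lemma \ref{Knec} we may assume $K(P^\circ)=0$. By (a) and Lemma
\ref{formal}(a), $P$ has unique units if and only if
$\Map(P,\V)\to\Map(\widehat P,\V)$ is an equivalence for every tensor category
$\V$. As in the proof of Lemma \ref{formal}(a), this holds if and only if
$\widehat P\to P$ is an equivalence.
\end{proof}

\section{Ran spaces}\label{s3}

Let $\E\subset\Env(P^\circ)$ be the full subcategory of non-empty finite sets. A
morphism $I\to J$ in $\E$ is a surjection together with an operation of $P$ for
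each fibre. The homotopy category of $\E$ is the category $\Surj$ of non-empty
finite sets and surjections. For $n\geq0$ put
\[
R(n)=\colim_{I\in\E^\op}P(n\sqcup I).
\]
The space $R(0)$ is contractible, being the colimit of a representable presheaf.
Restriction to the first $n$ inputs defines a map $R(n)\to P(n)$. We call its
fibres the \emph{Ran spaces} of $P$: a point in the fibre over an operation is a
way of adding finitely many inputs, which may collide with each other. The
derived version of the formula for the closure in \cite[\S1]{M} is
\begin{equation}\label{closure}
\overline P(n)\simeq P(n)\sqcup R(n)\qquad(n\geq1),
\end{equation}
with $\beta$ the identity on the first summand and restriction on the second.

To see this, let $A$ be a $P^\circ$-algebra and $X$ an object. Let $U_n(A)$ be the
coend of $P(n\sqcup I)\otimes A^{\otimes I}$ over $I\in\Env(P^\circ)$. There is an
evident map from
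\[
A\sqcup\coprod_{n\geq1}\big(U_n(A)\otimes X^{\otimes n}\big)_{h\Sigma_n}
\]
to the coproduct of $A$ with the free $P^\circ$-algebra on $X$. It is an
equivalence when $A$ is free, and both sides preserve sifted colimits in $A$, so
it is always an equivalence (cf.\ \cite[Chapter 4]{Fresse}). For $A=\one$ the
coproduct is the free $\overline P$-algebra on $X$, which gives \eqref{closure}.

For a $\overline P$-algebra $A$, write $A[e^{-1}]$ for the colimit of the sequence
$A\xrightarrow{e}A\xrightarrow{e}\cdots$ of underlying objects. Write $\beta_!$
for the left adjoint of the restriction $\beta^*$ on algebras.

\begin{proposition}\label{telescope}
Suppose that the Ran spaces of $P$ are contractible. For each
$\overline P$-algebra $A$ in a tensor category, the unit $A\to\beta^*\beta_!A$
induces an equivalence $A[e^{-1}]\simeq\beta^*\beta_!A$. Moreover,
$\widehat P\to P$ is an equivalence.
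\end{proposition}

\begin{proof}
For $n\geq1$, composition with $e$ maps $\overline P(n)$ into the summand $R(n)$,
and it covers the identity of $P(n)$ up to homotopy. Since $R(n)\simeq P(n)$, the
map $\beta$ identifies the telescope of $e$ on $\overline P(n)$ with $P(n)$. This
also holds for $n=0$. The first assertion follows for free algebras. Both sides
preserve sifted colimits in $A$, so it follows in general.

In particular, the unit is an equivalence whenever $e$ is invertible on $A$. As
$\beta^*$ is conservative, it is an equivalence onto the full subcategory of such
algebras. This holds in every tensor category, so $\widehat P\simeq P$.
\end{proof}

\begin{example}\label{com}
For $P=\Com$ each $R(n)$ is the classifying space of $\Surj^\op$, which is
contractible because $\Surj$ has a terminal object. Hence
$\widehat{\Com}\simeq\Com$.
\end{example}

\section{Operads of polynomial growth}\label{s4}

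Let $G$ be a contravariant functor from finite pointed sets to abelian groups, and
write $G(I)$ for its value at $I_+$. The cross-effect $\cro_IG\subseteq G(I)$ is
the intersection of the kernels of the maps $G(I)\to G(I-\{i\})$. There is a
decomposition \cite{Pir}
\begin{equation}\label{cross}
G(I)=\bigoplus_{S\subseteq I}\cro_SG,
\end{equation}
in which the endomorphism of $I_+$ collapsing the complement of a subset $J$ acts
as the projection onto the summands with $S\subseteq J$. The functor $G$ is
\emph{polynomial} if $\cro_SG=0$ for all sufficiently large $S$.

If $P$ is connected and reduced, then $I\mapsto H_q(P(I);\Z)$ is such a functor.
A pointed map $f\colon I_+\to J_+$ acts by substituting an operation with inputs
$f^{-1}(j)$ into each input $j$, and then substituting the result into the input
$*$ of an operation with inputs $f^{-1}(*)$. The choices do not matter, by
connectedness.

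\begin{definition}\label{poly}
A connected reduced operad $P$ is \emph{polynomial} if each functor
$H_q(P(-);\Z)$ is polynomial.
\end{definition}

This is a form of representation stability \cite{CEF}. It holds if $H_q(P(n);\Z)$
can be generated by $O(n^d)$ elements, with $d$ depending on $q$. Indeed, by
\eqref{cross} a non-zero cross-effect on a set of size $j$ forces at least
$\binom nj$ generators, so $j\leq d$.

\begin{theorem}\label{thmpoly}
Let $P$ be a simply connected polynomial operad. Then $K(P^\circ)=0$, the Ran
spaces of $P$ are contractible, and $P$ has unique units.
\end{theorem}

The combinatorial input is the following lemma.

\begin{lemma}\label{key}
If $G$ is polynomial, then the restrictions $G(I)\to G(\emptyset)$ induce an
isomorphism $H_*(\Surj^\op;G)\cong G(\emptyset)$, concentrated in degree zero.
\end{lemma}

\begin{proof}
The constant functor $G(\emptyset)$ splits off from $G$, and $\Surj$ is weakly
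contractible. So we may assume $G(\emptyset)=0$, and we must show that the
homology vanishes. Choose an \emph{odd} number $k$ such that $\cro_SG=0$ for
$|S|\geq k$, and put $[k]=\{1,\dots,k\}$. For $T\subseteq[k]$, let
$p_T\colon(I\times[k])_+\to I_+$ be the projection on $I\times T$, and constant at
the base point elsewhere. The natural map $p_T^*\colon G(I)\to G(I\times[k])$,
together with the functor $I\mapsto I\times[k]$, induces an endomorphism
$\varphi_T$ of $H_*(\Surj^\op;G)$.

By \eqref{cross}, the sum $\sum_T(-1)^{k-|T|}p_T^*$ is $p_{[k]}^*$ followed by the
projection onto those summands $\cro_SG$ for which $S$ meets every
$I\times\{t\}$. These summands vanish, so
\begin{equation}\label{alt}
\sum_{T\subseteq[k]}(-1)^{k-|T|}\varphi_T=0 .
\end{equation}
Now $\varphi_\emptyset=0$. Also $\varphi_{[k]}$ is the identity, because $p_{[k]}$
comes from a natural transformation $I\times[k]\to I$ of endofunctors of $\Surj$.
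If $T$ is non-empty and proper, then $p_T$ factors through the natural surjection
$I\times[k]\to I\times[2]$ sending $T$ to $1$ and its complement to $2$. So
$\varphi_T$ is the endomorphism induced by $p_{\{1\}}\colon(I\times[2])_+\to I_+$,
and does not depend on $T$. The signs of these $T$ add up to $-1-(-1)^k=0$. Thus
\eqref{alt} says that the identity is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpoly}]
Let $Y$ be the classifying space of $\E$. It is simply connected, because its
fundamental groupoid depends only on the homotopy category $\Surj$. We first show
that $Y$ is contractible.

For $J\in\Surj$, the comma category $\E\times_{\Surj}\Surj_{/J}$ is $\E^J$. So the
left Kan extension of the point along $\E\to\Surj$ is $J\mapsto Y^J$. Hence, for
$G\colon\Surj^\op\to\mathbf{Ab}$, the groups $H_*(\E^\op;G)$ are the homology of
the derived coend of $G(J)\otimes\Z[Y^J]$ over $\Surj$, where $\Z[-]$ denotes
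chains. Suppose that $\widetilde H_p(Y)=0$ for $p<c$, where $c\geq1$. Comparing
$Y^J$ with a point, we find
\begin{equation}\label{compare}
H_p(\E^\op;G)\cong H_p(\Surj^\op;G)\qquad\text{for }p<c .
\end{equation}
Consider the spectral sequence of the colimit $R(n)$,
\[
E^2_{p,q}=H_p\big(\E^\op;H_q(P(n\sqcup-))\big)\Longrightarrow H_{p+q}(R(n)),
\]
first for $n=0$. It converges to the homology of a point, and its bottom row is
$H_*(Y)$. By \eqref{compare} and Lemma \ref{key}, $E^2_{p,q}=0$ for $p<c$ and
$q\geq1$. So $E^2_{c,0}$ survives, and $H_c(Y)=0$. By induction on $c$, the space
$Y$ is acyclic, hence contractible.

The classifying space of $\Env(P^\circ)$ is $\{\emptyset\}\sqcup Y$. It is
therefore the monoid of two elements, both idempotent. Its group completion is
trivial, so $K(P^\circ)=0$.

We now know \eqref{compare} for all $p$. For any $n$ the functor
$H_q(P(n\sqcup-))$ is polynomial, so by Lemma \ref{key} the spectral sequence shows
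that $R(n)\to P(n)$ is a homology isomorphism. The space $R(n)$ is a colimit of
simply connected spaces over a weakly contractible category, so it is simply
connected. Thus $R(n)\simeq P(n)$. By Propositions \ref{telescope} and
\ref{criterion}, $P$ has unique units.
\end{proof}

\section{Tensor products}\label{s5}

\begin{theorem}\label{thmB}
Let $P$ be $E_1$ or a simply connected polynomial operad. Then $P\otimes Q$ has
unique units for every unital operad $Q$.
\end{theorem}

For a $P$-algebra $A$ we abbreviate $(\gamma A)_+$ to $A_+$. There is a counit
$A_+\to A$, and the unit of $A$ gives an idempotent $u_A\colon\one\to A\to A_+$.

\begin{lemma}\label{star}
Let $P$ be as in the theorem, and let $A$, $A'$, $B$ be $P$-algebras in a tensor
category. Composition with the counit identifies $\Map_P(A\otimes A',B)$ with the
union of the components of those $f\in\Map_P(A_+\otimes A',B)$ for which
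$f(u_A\otimes1)\simeq1_B$.
\end{lemma}

\begin{proof}
Suppose first that $P=E_1$, and fix $f'\colon A'\to B$. An algebra map $X\to B$ is
the same as a left $X$-module structure on the right $B$-module $B$. Also, left
$X\otimes A'$-modules are left $X$-modules in left $A'$-modules
\cite[\S\S4.7.1, 4.8.5]{HA}. Let $Z$ be the endomorphism algebra of $B$ as an
$A'$-$B$-bimodule. Then the fibre of $\Map(X\otimes A',B)\to\Map(A',B)$ over $f'$
is $\Map(X,Z)$, naturally in $X$. By Theorem \ref{lurie}, $\Map(A,Z)$ is the part
of $\Map(A_+,Z)$ where $u_A$ goes to the unit of $Z$.

The image of $u_A$ is a homotopy class $z$ of bimodule endomorphisms of $B$, with
$z^2=z$. Its underlying endomorphism is left multiplication by
$f(u_A\otimes1)$. An idempotent is the identity if and only if it is invertible,
and invertibility is detected on underlying objects. So $z=1$ if and only if
$f(u_A\otimes1)\simeq1_B$, as required.

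Next, let $P$ be simply connected and polynomial. View $X=A_+\otimes A'$ as a
$\overline P$-algebra by means of the idempotent $\varepsilon=u_A\otimes1$. Then
$X\to A\otimes A'$ is a map of $\overline P$-algebras. On $A_+=\one\sqcup A$, the
operation $e$ is homotopic to the counit followed by the inclusion of $A$, as one
checks on each summand. Hence $X[e^{-1}]\simeq A\otimes A'$. By Theorem
\ref{thmpoly} and Proposition \ref{telescope},
\[
\Map_P(A\otimes A',B)\simeq\Map_{\overline P}(X,B).
\]
By Lemma \ref{idem}, the right hand side is the union of the components of those
$f\in\Map_{P^\circ}(X,B)$ with $f(\varepsilon)\simeq1_B$. Such an $f$ preserves the
unit, since $f(1)\simeq f(1)f(\varepsilon)\simeq f(\varepsilon)\simeq1_B$. By
Proposition \ref{criterion}, these components lie in the subspace $\Map_P(X,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The operad $P\otimes E_0=P$ has unique units by Theorem \ref{lurie} or Theorem
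\ref{thmpoly}. By Lemma \ref{formal} it therefore suffices to treat
$Q=\overline C_n$, $n\geq1$, and maps into a tensor category $\V$. By \eqref{rep},
the restriction map for $P\otimes\overline C_n$ is
\[
\Map\big(\overline C_n,\Alg_P(\V)\big)\longrightarrow
\Map\big(\overline C_n,\Alg_P(\V^\sharp)\big).
\]
Both sides are spaces of $n$-ary operations, fibred over the spaces of their
$n+1$ colours. On colours the map is the inclusion of the quasi-unital algebras.
On the fibre over $P$-algebras $A_1,\dots,A_n,B$ it is, by Lemma \ref{plus},
\[
\Map_P(A_1\otimes\dots\otimes A_n,B)\longrightarrow
\Map_P\big((A_1)_+\otimes\dots\otimes(A_n)_+,B\big).
\]
Applying Lemma \ref{star} to one factor at a time, we see that this is the
inclusion of those $f$ which send each $u_{A_i}$ to $1_B$.

So the restriction map is a monomorphism. Its image consists of the operations
whose colours are quasi-unital and whose $n$ unary restrictions $A_i\to B$
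preserve units in $h\V$. A quasi-unital map $(P\otimes\overline C_n)^\circ\to\V$
has these properties, because the unary operations of a unital operad preserve
the constants, and a multiplication in $h\V$ has at most one unit.
\end{proof}

\section{The simply connected case}\label{s6}

We now work in the derived $\infty$-category $D$ of $\Z$. Let $O$ be a unital
operad with one colour. The functor $A\mapsto A_+$ is an equivalence from
$O^\circ$-algebras to augmented $O$-algebras, with the augmentation ideal as
inverse. Indeed, both sides are monadic over $D$, and the functor matches the free
algebras.

We regard a complex $V$ as a non-unital commutative algebra with zero
multiplication, and hence as an $O^\circ$-algebra. Then $V_+=\Z\oplus V$ is the
trivial square-zero extension. For an $O^\circ$-algebra $B$, the complex $\TQ_O(B)$
is defined by $\Map(\TQ_O(B),M)\simeq\Map_{O^\circ}(B,M)$.

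\begin{theorem}\label{thmA}
A simply connected reduced operad $P$ has unique units if and only if
$\TQ_P(V\times\Z)\to\TQ_P(V)$ is an equivalence for every $V\in D$.
\end{theorem}

\begin{lemma}\label{sc}
The operad $\widehat P$ has one colour up to equivalence, and its spaces of
operations are simply connected.
\end{lemma}

\begin{proof}
Let $O$ be an operad whose spaces of operations are $1$-truncated. The same is then
true of $O_*$. The reflection onto such operads truncates each space of
operations \cite{SY}. As $P$ is simply connected,
\[
\Map(\overline P,O)\simeq\Map(P^\circ,O_*)\simeq\Map(\Com^\circ,O_*)
\simeq\Map(\overline{\Com},O).
\]
Inverting $e$ and using Example \ref{com} gives
$\Map(\widehat P,O)\simeq\Map(\Com,O)$. So the truncation of $\widehat P$ is $\Com$.
\end{proof}

\begin{lemma}\label{whitehead}
If $\TQ_{\widehat P}(V)\to\TQ_P(V)$ is an equivalence for all $V$, then
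$\widehat P\to P$ is an equivalence.
\end{lemma}

\begin{proof}
For $O$ either of these operads,
$\TQ_O(V)\simeq\bigoplus_n(B_O(n)\otimes V^{\otimes n})_{h\Sigma_n}$, where $B_O$ is
the bar construction of the augmented operad $\Z[O^\circ]$. For $V=\Z^n$ this
contains $B_O(n)$ as a natural summand. So $B_{\widehat P}(n)\to B_P(n)$ is an
equivalence for each $n$.

The complex $B_O(1)$ consists of the chains on the classifying space of the monoid
$O(1)$. By Lemma \ref{sc}, the classifying space of $\widehat P(1)$ is simply
connected. It is also acyclic, so the connected monoid $\widehat P(1)$ is
contractible.

When $O(1)$ is contractible and $n\geq2$, the complex $B_O(n)$ has a finite
filtration by the number of vertices of a tree (see \cite{Ching}). One graded piece
is the suspension of $\Z[O(n)]$. The others are sums of suspended tensor products
of the $\Z[O(m)]$ with $m<n$. By induction on $n$, the map $\widehat P(n)\to P(n)$
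is a homology isomorphism. It is an equivalence by Lemma \ref{sc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $A=\Z\oplus V$ and $B=\Z\oplus M$. For $O=P$, $\widehat P$ or $P^\circ$, let
$\Der_O(V,M)$ be the fibre of $\Map_O(A,B)\to\Map_O(A,\Z)$ over the augmentation.
For the two unital operads we have $\Der_O(V,M)\simeq\Map(\TQ_O(V),M)$.

For the open one, Lemma \ref{plus} gives
$\Map_{P^\circ}(A,-)\simeq\Map_P(A_+,-)$, and $A_+$ is the commutative algebra
$A\times\Z$. The composite $A_+\to A\to\Z$ has augmentation ideal $V\times\Z$.
Hence
\begin{equation}\label{der}
\Der_{P^\circ}(V,M)\simeq\Map(\TQ_P(V\times\Z),M),
\end{equation}
and the restriction $\Der_P\to\Der_{P^\circ}$ is induced by the projection
$V\times\Z\to V$.

We claim that each of the two conditions in the theorem implies $K(P^\circ)=0$.
For unique units this is Lemma \ref{Knec}. For the other condition, take $V=0$ and
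$M=\pi[k]$ with $k\geq1$. By \eqref{der}, the space $\Der_{P^\circ}(0,M)$ is
contractible. But it is the space of idempotents of the component of $1$ in
$\Map(\Z,B)$, and this component is an algebra as in Lemma \ref{EM}. A non-empty
space of paths is a loop space, so $\Map(K(P^\circ),\Sigma^kH\pi)$ is contractible
for all $k$ and $\pi$. Since $K(P^\circ)$ is connective, it is zero.

We may thus assume $K(P^\circ)=0$. Any map of $P^\circ$-algebras $A\to B$ over $\Z$
preserves the unit, since $1$ is the only idempotent of the ring
$H_0(B)=\Z\oplus H_0(M)$ lying over $1\in\Z$. Proposition \ref{criterion}(a) then
gives $\Der_{\widehat P}\simeq\Der_{P^\circ}$. By \eqref{der} and the Yoneda lemma,
the map in the theorem is identified with $\TQ_{\widehat P}(V)\to\TQ_P(V)$. By Lemma
\ref{whitehead}, this is an equivalence for all $V$ if and only if
$\widehat P\simeq P$. Proposition \ref{criterion}(b) completes the proof.
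\end{proof}

\section{Consequences and counterexamples}\label{s7}

For $P=E_d$ the following is due to Horel, Krannich and Kupers \cite{HKK}.

\begin{corollary}
Let $P$ be a simply connected polynomial operad, or let $P=E_1\otimes Q$ with $Q$
reduced. Then $\Map(P,O)\to\Map(P^\circ,O^\circ)$ is an equivalence for every
reduced operad $O$.
\end{corollary}

\begin{proof}
The operad $hP$ is the associative or the commutative operad; in the second case
of the statement this is the Eckmann--Hilton argument \cite[Proposition 3.6]{FV}.
So a map $P^\circ\to hO$ is given by an associative binary operation. The constant
of $hO$ is a unit for it, since $hO$ has only one unary operation. Thus every map
$P^\circ\to O$ is quasi-unital, and Theorem \ref{thmB} applies.
\end{proof}

\begin{example}
For $d\geq3$ the spaces $E_d(n)$ are simply connected, and $H_q(E_d(n);\Z)$ is free
of rank polynomial in $n$. By the K\"unneth formula, Theorem \ref{thmpoly} applies
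to all finite cartesian products of these operads. It also applies to their
localizations at sets of primes, since localization commutes with cross-effects.
Another example is the operad with spaces $(S^{d-1})^{\binom n2}$, $d\geq3$, used in
\cite{Sinha}.
\end{example}

\begin{example}
Let $E_{p,q}$ be the operad of little cubes in
$\mathbb R^p\times\mathbb R_{\geq0}^q$, so that $E_{p,1}$ is a Swiss cheese operad.
Carmona and \v Svraka \cite{CS} prove that
$E_{p+r,q+t}\simeq E_{p,q}\otimes E_{r,t}$. By Theorem \ref{thmB}, the operad
$E_{p,q}\simeq E_1\otimes E_{p-1,q}$ has unique units for all $p\geq1$ and $q\geq0$.
The case $q=0$ recovers Lurie's theorem for $E_p$ from the one for $E_1$.
\end{example}

\begin{example}\label{exno}
The functor $P\mapsto K(P^\circ)$ preserves colimits, by Theorem \ref{adjoints}, and
$K(E_0^\circ)$ is the sphere spectrum $\mathbb S$. So if $P$ and $Q$ are reduced
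operads with unique units, then $K$ of the open part of $P\sqcup_{E_0}Q$ is
$\Sigma\mathbb S$. By Lemma \ref{Knec}, this operad does not have unique units.

Next, attach to $\Com$ a single Reedy cell of arity $m\geq2$ and dimension $k\geq3$,
that is, one of the generating cofibrations of \cite[\S3]{M}. Call the result $P$.
The cell does not affect maps into operads with $(k-2)$-truncated spaces of
operations, so the spaces $P(n)$ are $(k-2)$-connected. By \cite[\S3]{M}, the operad
$P^\circ$ is obtained from $\Com^\circ$ by a pushout along
$C_m[S^{k-1}]\to C_m[D^k]$, where $C_m[X]$ is the corolla with a space $X$ of
operations. In particular $P$ is reduced. The spectrum $K(C_m[X])$ is the cofibre of
a map $\Sigma^\infty_+X\to\mathbb S^{\oplus(m+1)}$, and $K(\Com^\circ)=0$. It follows
that $K(P^\circ)\simeq\Sigma^{k+1}\mathbb S$, so $P$ does not have unique units. Thus
no amount of connectivity can replace the growth condition in Theorem B.
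\end{example}

\end{document}
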